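\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{N}_{0}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fps}{\mathscr{F}_{\mathrm{ps}}}
\newcommand{\Fpubd}{\mathscr{F}_{\mathrm{pubd}}}
\newcommand{\PR}{\text{-}\mathrm{PR}_{0}}
\newcommand{\Orb}{\overline{\operatorname{Orb}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Characterizations of disjointness and $\F$-PR with respect to zero entropy]
{Characterizations of disjointness and $\F$-product recurrence with respect to zero entropy systems}
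\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the classes $E_0^\perp$ and $M_0^\perp$ of systems disjoint from all zero-entropy $E$-systems and from all zero-entropy $M$-systems. Wu recently showed that these classes differ. We prove that an ergodic system has a strictly ergodic model in $M_0^\perp\setminus E_0^\perp$ if and only if it has positive entropy and an infinite Pinsker factor. The model can be chosen with uniform positive entropy of all orders, and then all its points are $\Fps\PR$ and none is $\Fpubd\PR$. We also construct a strictly ergodic subshift with completely positive entropy which is not disjoint from a minimal zero-entropy system. Finally, we characterize $\Fps\PR$ and $\Fpubd\PR$ points with no assumption on their entropy. In particular, $x$ is $\Fps\PR$ if and only if $(x,y)$ is minimal for every minimal point $y$ of zero entropy.
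\end{abstract}

\maketitle

\section{Introduction}

Disjointness goes back to Furstenberg~\cite{F67}. In ergodic theory, the systems disjoint from all zero-entropy systems are exactly the $K$-systems. In topological dynamics the answer depends on which zero-entropy systems serve as tests.

In this paper a \emph{topological dynamical system} (TDS) $(X,f)$ is a continuous self-map of a compact metric space. A \emph{joining} of $(X,f)$ and $(Y,g)$ is a closed invariant subset of $X\times Y$ which projects onto both $X$ and $Y$, and the systems are \emph{disjoint} if there is no joining but $X\times Y$. A transitive system is an \emph{$M$-system} if its minimal points are dense, and an \emph{$E$-system} if it carries an invariant probability measure of full support. The classes of zero-entropy $M$-systems and $E$-systems are $M_0$ and $E_0$. The systems disjoint from all their members form the classes $M_0^\perp\supseteq E_0^\perp$.

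Blanchard~\cite{B93} showed that systems with uniform positive entropy (u.p.e.), and more generally diagonal systems, are disjoint from minimal zero-entropy systems. Huang, Park and Ye~\cite{HPY} found a necessary condition for membership in $M_0^\perp$: the system must be minimal and have completely positive entropy (c.p.e.), that is, no nontrivial zero-entropy factor. They also found sufficient conditions. A minimal diagonal system lies in $M_0^\perp$, and a minimal system all of whose invariant measures are $K$-measures lies in $E_0^\perp$. Their question whether the two classes differ was answered by Wu~\cite{Wu}, who constructed a minimal u.p.e.\ subshift in $M_0^\perp\setminus E_0^\perp$. For disjointness from all minimal systems an intrinsic characterization is known~\cite{HSXY}. This suggests the following question.

\begin{question}\label{q:1}
Which systems belong to $E_0^\perp$, which belong to $M_0^\perp$, and how large is the difference?
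\end{question}

Our first two results describe the two classes. Let $(2^X,f)$ be the induced system on the nonempty closed subsets of $X$, and let $\Pi_\mu$ be the Pinsker $\sigma$-algebra of an invariant measure $\mu$. A set $A\subseteq\Zp$ has \emph{zero entropy} if its indicator sequence generates a zero-entropy subshift.

\begin{theorem}\label{thm:E}
For a TDS $(X,f)$ the following are equivalent:
\begin{enumerate}
\item $(X,f)\in E_0^\perp$;
\item $(X,f)$ is minimal, and $\mu(A\cap U)>0$ for every ergodic measure $\mu$, every $A\in\Pi_\mu$ with $\mu(A)>0$ and every nonempty open $U\subseteq X$;
\item every zero-entropy invariant measure of $(2^X,f)$ is the point mass at $X$;
\item for every $x\in X$ and every nonempty open $U$, the set $\{n\in\N:f^nx\in U\}$ meets every zero-entropy set of positive upper Banach density.
\end{enumerate}
Every system in $E_0^\perp$ has u.p.e.\ of all orders.
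\end{theorem}

Call a subsystem $\I$ of $(2^X,f)$ \emph{saturated} if, for every entropy tuple $(F_1,\dots,F_r)$ of $(\I,f)$, the union $F_1\cup\dots\cup F_r$ is contained in a member of $\I$.

\begin{theorem}\label{thm:M}
A TDS $(X,f)$ belongs to $M_0^\perp$ if and only if $X\in\I$ for every saturated subsystem $\I$ of $(2^X,f)$.
\end{theorem}

The next result determines the measure-theoretic range of both $E_0^\perp$ and $M_0^\perp\setminus E_0^\perp$. It strengthens \cite[Theorem~1.1]{Wu}. It also strengthens the theorem of Glasner and Weiss~\cite{GW} that ergodic systems of positive entropy have strictly ergodic u.p.e.\ models.

\begin{theorem}\label{thm:models}
Let $\mathbf X$ be an ergodic invertible measure-preserving system on a non-atomic standard probability space.
\begin{enumerate}
\item $\mathbf X$ has a strictly ergodic model in $E_0^\perp$ if and only if it has positive entropy.
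\item $\mathbf X$ has a strictly ergodic model in $M_0^\perp\setminus E_0^\perp$ if and only if it has positive entropy and its Pinsker factor is infinite.
\end{enumerate}
In both cases the model can be chosen to be a homeomorphism of the Cantor set with u.p.e.\ of all orders.
\end{theorem}

One might hope to replace the condition in Theorem~\ref{thm:M} by the necessary condition of Huang, Park and Ye. This is not possible.

\begin{theorem}\label{thm:cpe}
There is a strictly ergodic subshift with c.p.e.\ which is not disjoint from some strictly ergodic zero-entropy subshift.
\end{theorem}

Minimal c.p.e.\ systems without u.p.e.\ were constructed by Song and Ye~\cite{SY}. We know of no earlier minimal c.p.e.\ system outside $M_0^\perp$. Altogether,
\[
E_0^\perp\subsetneq\{\text{minimal, u.p.e.\ of all orders}\}\subseteq M_0^\perp\subsetneq\{\text{minimal, c.p.e.}\},
\]
and both strict inclusions are witnessed by strictly ergodic systems.

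We turn to recurrence. By a theorem of Furstenberg~\cite[Theorem~9.11]{F81}, a point $x$ is distal if and only if $(x,y)$ is recurrent for every recurrent $y$, and also if and only if $(x,y)$ is minimal for every minimal $y$. For a family $\F$, Dong, Shao and Ye~\cite{DSY} call $x$ an $\F\PR$ point if $(x,y)$ is recurrent for every $\F$-recurrent $y$ of zero entropy. We consider the family $\Fps$ of piecewise syndetic sets and the family $\Fpubd$ of sets of positive upper Banach density. If the entropy of $y$ is unrestricted, both families lead back to distality, as Oprocha and Zhang~\cite{OZ} proved. Wu~\cite{Wu} found an $\Fps\PR$ point which is not $\Fpubd\PR$. Wu also proved that both properties are equivalent to distality when $x$ itself has zero entropy.

\begin{question}\label{q:2}
Which points of an arbitrary TDS are $\Fps\PR$, and which are $\Fpubd\PR$?
\end{question}

\begin{theorem}\label{thm:PR}
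Let $(X,f)$ be a TDS, $x\in X$ and $\F\in\{\Fps,\Fpubd\}$. The following are equivalent:
\begin{enumerate}
\item $x$ is $\F\PR$;
\item for every $\F$-recurrent point $y$ of zero entropy, no proper closed invariant subset of the orbit closure of $(x,y)$ projects onto the orbit closure of $y$;
\item every nonempty closed $F\subseteq X\setminus\{x\}$ has an open neighborhood $W$ such that the set $\{n\in\N:f^n(F\cup\{x\})\subseteq W\}$ contains no zero-entropy member of $\F$.
\end{enumerate}
For $\F=\Fps$ they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $(x,y)$ is minimal for every minimal point $y$ of zero entropy.
\end{enumerate}
\end{theorem}

When $x$ has zero entropy, we may apply (iv) to the points $y$ in its orbit closure and conclude that $x$ is distal. This recovers \cite[Theorem~1.3]{Wu}. Our last result links the two questions.

\begin{theorem}\label{thm:dich}
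Let $(\F,\mathscr X)$ be $(\Fps,M_0)$ or $(\Fpubd,E_0)$, and let $(X,f)$ be minimal and weakly mixing. If $(X,f)\in\mathscr X^\perp$, then every point of $X$ is $\F\PR$. Otherwise no point of $X$ is $\F\PR$.

In particular, in every system of $M_0^\perp\setminus E_0^\perp$, all points are $\Fps\PR$ and none is $\Fpubd\PR$.
\end{theorem}

\section{Preliminaries}

This section fixes notation, states the results we quote, and proves two lemmas on zero-entropy sets.

\subsection{Furstenberg families}

We write $\N=\{1,2,\dots\}$ and $\Zp=\N\cup\{0\}$. A set $A\subseteq\Zp$ lies in $\Fps$ if, for some $L$, there are arbitrarily long intervals in which $A$ meets every subinterval of length $L$. It lies in $\Fpubd$ if, for some $c>0$, it has density at least $c$ in arbitrarily long intervals. From now on $\F$ denotes one of these two families. Both are partition regular. A set which contains a translate of each finite subset of some member of $\F$ is itself in $\F$.

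\subsection{Topological dynamics}

Auxiliary systems may consist of one point, but the system $(X,f)$ in the main theorems is nontrivial. We write $\Orb(x)$ for the closure of the forward orbit, $\omega(x)$ for the $\omega$-limit set, and $N(x,U)=\{n\in\N:f^nx\in U\}$. A point $x$ has \emph{zero entropy} if $\Orb(x)$ does. It is \emph{$\F$-recurrent} if $N(x,U)\in\F$ for all neighborhoods $U$ of $x$. For $J\subseteq X\times Y$ we put $J_y=\{x:(x,y)\in J\}$. Every $M$-system is an $E$-system.

\begin{lemma}[see \cite{HPY} and {\cite[Section~1.4]{DSY}}]\label{lem:ME}
A transitive point of a transitive system is $\Fps$-recurrent if and only if the system is an $M$-system. It is $\Fpubd$-recurrent if and only if the system is an $E$-system.
\end{lemma}

\begin{lemma}[\cite{HPY}]\label{lem:HPY}
Every system in $M_0^\perp$ is minimal and weakly mixing and has c.p.e. Every minimal u.p.e.\ system belongs to $M_0^\perp$.
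\end{lemma}

\subsection{Entropy tuples and Pinsker factors}

A tuple $(x_1,\dots,x_r)$ of $r\ge2$ distinct points is an \emph{entropy tuple} if the cover $\{X\setminus K_1,\dots,X\setminus K_r\}$ has positive entropy whenever the $K_i$ are pairwise disjoint closed neighborhoods of the $x_i$. The system has \emph{u.p.e.} if all pairs of distinct points are entropy tuples. It has \emph{u.p.e.\ of all orders} if this holds for tuples of every length.

The \emph{Pinsker $\sigma$-algebra} $\Pi_\mu$ of a measure-preserving system consists of the sets $A$ such that the partition $\{A,A^c\}$ has zero entropy. It contains the tail $\sigma$-algebra of every finite partition. The corresponding factor $(Z,\nu)$ is the \emph{Pinsker factor}. It is invertible, and the conditional measures in the disintegration $\mu=\int\mu_z\,d\nu(z)$ depend equivariantly on $z$. See \cite{Gl} for these facts.

\begin{lemma}[\cite{B93,HY}]\label{lem:tuples}
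Let $(X,f)$ be a TDS.
\begin{enumerate}
\item If a finite open cover has positive entropy, then there is an entropy tuple which lies in no single member of the cover.
\item If $f$ is onto and $\mu$ is invariant, then every tuple of $r\ge2$ distinct points in the support of $\int\mu_z^{\otimes r}\,d\nu(z)$ is an entropy tuple.
\end{enumerate}
\end{lemma}

Invertibility is not needed here. Part (i) is proved by repeatedly subdividing the complements of the members of the cover, using only the subadditivity of entropy under joins. Part (ii) passes from the natural extension to $(X,f)$.

\subsection{Symbolic dynamics}

The shift is denoted by $\sigma$, and $[i]$ is the cylinder of sequences with the letter $i$ at coordinate $0$. If $p_a(n)$ counts the words of length $n$ in a sequence $a$, then the entropy of $a$ is $\lim\frac1n\log p_a(n)=\inf\frac1n\log p_a(n)$. The class of zero-entropy sets contains the residue classes and is closed under translations and Boolean operations. We put
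\[
\F^0=\{C\subseteq\Zp: C\text{ contains a zero-entropy member of }\F\}.
\]
We shall often use that an $n$-element set has at most $e^{n\eta(\delta)}$ subsets of size at most $\delta n$, where $\eta(\delta)\to0$ as $\delta\to0$.

\begin{lemma}\label{lem:block}
Let $A\in\F^0$ and $C\subseteq\Zp$. If for each $k$ there are arbitrarily large $t$ with $t+(A\cap[0,k])\subseteq C$, then $C\in\F^0$.
\end{lemma}

\begin{proof}
We may assume that $A$ has zero entropy. Choose such numbers $t_k$ with $t_{k+1}>t_k+2k$, and let $A'=\bigcup_{k\in\N}(t_k+(A\cap[0,k]))$. Then $A'\in\F$ and $A'\subseteq C$. At most $2n^2$ windows of length $n$ meet one of the intervals $[t_k,t_k+k]$ with $k\le n$. Any other window meets at most one of these intervals with $k>n$, so it reads $0^iu0^j$, where $u$ is empty or a word of $1_A$. Hence $p_{1_{A'}}(n)\le 2n^2+(n+1)^2p_{1_A}(n)$.
\end{proof}

\begin{lemma}\label{lem:names}
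Let $(X,f)$ be a TDS, and let $\mathscr O$ be a collection of open sets closed under finite intersections and under $f^{-1}$. Suppose that every finite cover of $X$ by members of $\mathscr O$ has zero entropy. If $U_1,\dots,U_r\in\mathscr O$ cover $X$ and $x\in X$, then there is a zero-entropy point $a\in\{1,\dots,r\}^{\Zp}$ with $f^nx\in U_{a_n}$ for all $n\in\Zp$.
\end{lemma}

\begin{proof}
For a word $w$ put $U_w=\bigcap_if^{-i}U_{w_i}\in\mathscr O$. We construct sets $\mathcal W_k$ of words of length $n_k$ such that $\{U_w:w\in\mathcal W_k\}$ covers $X$, starting with $\mathcal W_0=\{1,\dots,r\}$. The cover $\mathcal U$ given by $\mathcal W_{k-1}$ has zero entropy. So for large $m$ the cover $\bigvee_{i<m}f^{-in_{k-1}}\mathcal U$ has a subcover with at most $e^{mn_{k-1}/k}$ members. This gives a set $\mathcal W_k$ of at most $e^{n_k/k}$ words of length $n_k=mn_{k-1}$, each a concatenation of words of $\mathcal W_{k-1}$.

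Consider the infinite concatenations $a$ of words of $\mathcal W_k$ which satisfy $f^nx\in U_{a_n}$ for all $n$. They form a nonempty compact set, which decreases with $k$. A point $a$ in all these sets has $p_a(n)\le n_k(\#\mathcal W_k)^{n/n_k+2}$, so its entropy is at most $1/k$ for every $k$.
\end{proof}

Let $y$ be an $\F$-recurrent point of zero entropy and $Y=\Orb(y)$. Given a nonempty open $V\subseteq Y$, choose a nonempty open $V'$ with $\overline{V'}\subseteq V$. Then $N(y,V')\in\F$. Lemma~\ref{lem:names}, applied to the cover $\{V,Y\setminus\overline{V'}\}$, gives a zero-entropy set between $N(y,V')$ and $N(y,V)$. Thus
\begin{equation}\label{eq:F0}
N(y,V)\in\F^0\quad\text{for every nonempty open }V\subseteq\Orb(y).
\end{equation}

\section{$\F\PR$ on arbitrary orbit closures}

This section proves Theorems~\ref{thm:PR} and \ref{thm:dich}. We begin with a synchronization result. Placing copies of initial words on distant islands is the method of \cite{DSY,OZ} and \cite[Lemma~3.1]{Wu}. The hypothesis on $\mathscr C$ is that of an idempotent filter, a notion used by Glasscock and Le to describe return times of minimal points (see \cite{GL}).

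\begin{proposition}\label{prop:sync}
Let $\mathscr C\subseteq\F^0$ be a collection of subsets of $\N$ closed under finite intersections. Suppose that $C-n$ contains a member of $\mathscr C$ whenever $n\in C\in\mathscr C$. Then for each $C\in\mathscr C$ there is an $\F$-recurrent zero-entropy point $z\in\{0,1\}^{\Zp}$ with $z_0=1$ and $N(z,[1])\subseteq C$.
\end{proposition}

\begin{proof}
Fix a map $k\mapsto m(k)$ from $\N$ to $\Zp$ with $m(k)<k$ which takes each value infinitely often. We construct finite sets $\{0\}=D_0\subsetneq D_1\subsetneq\cdots$ in $C\cup\{0\}$, and write $\ell_k=1+\max D_k$.

Once $D_m$ is known, the set $\bigcap_{d\in D_m}(C-d)$ contains a member of $\mathscr C$, and hence a zero-entropy set $A_m\in\F$. After intersecting with a residue class, we may assume that distinct elements of $A_m$ are at least $(2^m+1)\ell_m$ apart. At stage $k$, with $m=m(k)$, choose a finite interval $I_k$ to the right of $(2^k+1)\ell_{k-1}$ which meets $A_m$, and set
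\[
P_k=A_m\cap I_k,\qquad D_k=D_{k-1}\cup(D_m+P_k).
\]
For each fixed $m$, we take the intervals $I_k$ with $m(k)=m$ from a sequence of longer and longer intervals witnessing $A_m\in\F$. Then $\bigcup_{m(k)=m}P_k\in\F$.

Let $z$ be the indicator of $\bigcup_kD_k$. Its initial word of length $\ell_m$ occurs at every position of $\bigcup_{m(k)=m}P_k$, so $z$ is $\F$-recurrent. Clearly $N(z,[1])\subseteq C$.

To bound the entropy, fix $M$. Let $\mathscr S$ consist of the translates of the sets $(D_m+A_m)\cap I'$, where $m\le M$ and $I'$ is a possibly empty interval. We claim that, for $k\ge M$ and every interval $I$ of $n$ integers,
\begin{equation}\label{eq:claim}
D_k\cap I=S\cup E\quad\text{with }S\in\mathscr S\text{ and }\#E\le\ell_M+2n\sum_{M<j\le k}2^{-j}.
\end{equation}
For $k=M$ take $S=\varnothing$. Let $k>M$ and $m=m(k)$. If $I$ misses $D_m+P_k$, use the claim for $k-1$. Otherwise $\#(D_{k-1}\cap I)\le2^{-k}n$, because if $I$ meets $D_{k-1}$ then $n\ge2^k\ell_{k-1}$. Put $D_{k-1}\cap I$ into $E$. There are three cases for the remaining set $(D_m+P_k)\cap I$.
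\begin{itemize}
\item If $m\le M$, it belongs to $\mathscr S$.
\item If $m>M$ and $I$ meets just one of the copies $D_m+t$, $t\in P_k$, use the claim for $m<k$.
\item If $m>M$ and $I$ meets $r\ge2$ copies, then $n\ge(r-1)2^m\ell_m$. The set has at most $r\ell_m\le2\cdot2^{-m}n$ elements, and we put it into $E$.
\end{itemize}
This proves \eqref{eq:claim}. The finitely many sets $D_m+A_m$, $m\le M$, have zero entropy. So the number of members of $\mathscr S$ inside $I$ is subexponential in $n$. Moreover $\#E\le2^{2-M}n$ for large $n$. Hence the entropy of $z$ is at most $\eta(2^{2-M})$ for every $M$, and it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PR}]
(ii)$\Rightarrow$(i). If $y$ is recurrent, then $\omega(x,y)$ projects onto $\Orb(y)$. By (ii) it equals $\Orb(x,y)$, so $(x,y)$ is recurrent.

\smallskip
(i)$\Rightarrow$(iii). For a nonempty closed set $F\not\ni x$ and open $W\supseteq F$, put
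\[
C_W=\{n\in\N:f^n(F\cup\{x\})\subseteq W\}.
\]
Suppose that all the sets $C_W$ lie in $\F^0$. We have $C_W\cap C_{W'}=C_{W\cap W'}$. If $n\in C_W$, then $f^{-n}W\supseteq F$ and $C_{f^{-n}W}\subseteq C_W-n$. So Proposition~\ref{prop:sync} applies. Take $W$ with $x\notin\overline W$, and take $z$ with $N(z,[1])\subseteq C_W$. Then $(x,z)$ never returns to its neighborhood $(X\setminus\overline W)\times[1]$, and (i) fails.

\smallskip
(iii)$\Rightarrow$(ii). Let $y$ be an $\F$-recurrent zero-entropy point of $(Y,g)$, with $Y=\Orb(y)$. Suppose that a closed invariant set $J\subsetneq\Orb(x,y)$ projects onto $Y$. Replacing $J$ by the $\omega$-limit set of one of its points above $y$, we may assume that $J\subseteq\omega(x,y)$. The set $F=J_y$ is nonempty and closed, and $x\notin F$.

Let $W\supseteq F$ be open. By compactness, $y$ has an open neighborhood $V$ such that $J_{y'}\subseteq W$ for all $y'\in V$. Since $f^nF\subseteq J_{g^ny}$, we get $C_W\supseteq N((x,y),W\times V)$. For $x'\in F$, \eqref{eq:F0} gives
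\[
N((x',y),W\times V)=N(y,V)\in\F^0.
\]
As $(x',y)\in\omega(x,y)$, each finite subset of this set has arbitrarily distant translates in $N((x,y),W\times V)$. By Lemma~\ref{lem:block}, $C_W\in\F^0$. Thus (iii) fails.

\smallskip
From now on $\F=\Fps$.

\smallskip
(ii)$\Rightarrow$(iv). If $y$ is minimal, then any minimal subset of $\Orb(x,y)$ projects onto $\Orb(y)$. By (ii) it is all of $\Orb(x,y)$.

\smallskip
(iv)$\Rightarrow$(i). Assume (iv), and suppose that $(x,y)$ is not recurrent for some $\Fps$-recurrent $y$ of zero entropy. By \eqref{eq:F0}, Proposition~\ref{prop:sync} applies to the sets $N(y,V)$, where $V$ runs over the open neighborhoods of $y$. We obtain an $\Fps$-recurrent zero-entropy point $z\in[1]$ and an open set $U\ni x$ such that
\begin{equation}\label{eq:miss}
\omega(x,z)\cap(U\times[1])=\varnothing.
\end{equation}

We use the action of $\beta\N$ on compact systems by limits along ultrafilters, and the following facts from \cite[Chapters~1, 2, 4 and 19]{HS}. The ultrafilters all of whose members are piecewise syndetic form a closed subsemigroup $\overline K$, and every piecewise syndetic set belongs to one of them. Every nonempty closed subsemigroup contains an idempotent. For every idempotent $p$ there is a minimal idempotent $u$ with $p+u=u$. A point fixed by a minimal idempotent is minimal.

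The set $\{p\in\overline K:pz=z\}$ is thus a nonempty closed subsemigroup. Fix an idempotent $p$ in it, and a minimal idempotent $u$ with $p+u=u$. Every point fixed by $u$ is fixed by $p$.

We construct points $y_1,y_2,\ldots\in\Orb(z)$, all fixed by $u$. Suppose that $\mathbf y=(y_1,\dots,y_{j-1})$ is given (it is empty if $j=1$). Let $W_j$ be the clopen set of $(j-1)$-tuples of sequences which agree with $\mathbf y$ on $[0,j]$. We shall arrange that
\begin{equation}\label{eq:yj}
\Orb(\mathbf y,y_j)\text{ meets }W_j\times[1],\qquad (x,y_j)\in\omega(x,z).
\end{equation}
The point $(\mathbf y,z)$ is fixed by $p$, so it is $\Fps$-recurrent and its orbit closure is an $M$-system. Hence $\omega(x,\mathbf y,z)$, which projects onto this orbit closure, has a minimal subset $M$ meeting $X\times W_j\times[1]$. By (iv) the point $(x,\mathbf y)$ is minimal. Therefore $M$ projects onto $\Orb(x,\mathbf y)$ and contains a point $(x,\mathbf y,z')$. Put $y_j=uz'$. Then $(\mathbf y,y_j)$ is fixed by $u$, so $(x,\mathbf y,y_j)$ is minimal, again by (iv). Its orbit closure contains the point $u(x,\mathbf y,y_j)=u(x,\mathbf y,z')$ of $M$, and hence equals $M$. This gives \eqref{eq:yj}.

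The point $y_\infty=(y_1,y_2,\dots)$ is fixed by $u$, so $Y=\Orb(y_\infty)$ is minimal. It has zero entropy, being a subsystem of $\Orb(z)^{\N}$. Let $O_j$ be the set of points of $Y$ whose first $j$ components lie in $W_j\times[1]$, and let $O=\bigcup_jO_j$. The sets $O_j$ are nonempty and clopen, and they converge to $\{y_\infty\}$. By \eqref{eq:miss} and \eqref{eq:yj},
\begin{equation}\label{eq:O}
\sigma^ny_\infty\notin O\quad\text{for all }n\in N(x,U)\cup\{0\}.
\end{equation}
In particular $\partial O=\{y_\infty\}$. So $Y$ is infinite and $y_\infty$ is not periodic.

Define $a_0=1$ and $a_n=1_O(\sigma^ny_\infty)$ for $n\ge1$. The function $1_O$ is locally constant at $\sigma^ny_\infty$ for each $n\ge1$. Hence, given $n$, for large $j$ every point of $O_j$ has an itinerary beginning with $a_0\cdots a_n$. Since $y_\infty$ visits $O_j$ syndetically, $a$ is a minimal point. Next, $O$ differs from the clopen set $O_1\cup\dots\cup O_j$ only inside a small neighborhood of the non-periodic point $y_\infty$. So, for each $L$, the sequence $a$ differs from a zero-entropy sequence on a set with gaps at least $L$. Thus $a$ has zero entropy. By \eqref{eq:O}, $(x,a)$ never returns to $U\times[1]$. This contradicts (iv).
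\end{proof}

The proof of the next lemma is McMahon's argument with fiber measures~\cite{Mc}.

\begin{lemma}\label{lem:mc}
Let $(X,f)$ be minimal and weakly mixing, and let $(Y,g)$ be an $E$-system. For every $x\in X$ there is $y\in Y$ with $\Orb(x,y)=X\times Y$.
\end{lemma}

\begin{proof}
Let $V\subseteq Y$ be nonempty and open, and let $J$ be the smallest closed invariant set containing $\{x\}\times V$. By Baire's theorem it suffices to prove that $J=X\times Y$.

Let $\nu$ be an invariant measure of full support on $Y$, and put $J^s=\{y:(s,y)\in J\}$ for $s\in X$. The function $s\mapsto\nu(J^s)$ is upper semicontinuous. It does not decrease along orbits, since $J^s\subseteq g^{-1}J^{fs}$. By minimality it is constant. Consequently $J^s=g^{-1}J^{fs}$ modulo $\nu$, and $\rho(s,t)=\nu(J^s\triangle J^t)$ is invariant under $f\times f$. As $t\to s$ we have $\nu(J^t\setminus J^s)\to0$, because $J$ is closed. Since the two fibers have equal measure, the pseudometric $\rho$ is continuous. By weak mixing, $\rho=0$.

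So each open set $V\setminus J^s$ is null, and hence empty. Thus $X\times V\subseteq J$. As $f$ is onto and $g$ is transitive, $J=X\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that $(X,f)\in\mathscr X^\perp$. As in \cite[Proposition~3.1]{Wu}, let $x\in X$ and let $y$ be $\F$-recurrent of zero entropy. Then $\Orb(y)\in\mathscr X$ by Lemma~\ref{lem:ME}, and $\omega(x,y)$ is a joining of $X$ and $\Orb(y)$. It is therefore the whole product, and $(x,y)$ is recurrent.

Conversely, suppose that some $x\in X$ is $\F\PR$, and let $Y\in\mathscr X$. Take $y$ from Lemma~\ref{lem:mc}. It is a transitive point, and hence $\F$-recurrent. By Theorem~\ref{thm:PR}(ii), no proper closed invariant subset of $X\times Y$ projects onto $Y$. Thus $X$ and $Y$ are disjoint.

The last assertion follows from Lemma~\ref{lem:HPY}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:E} and \ref{thm:M}}

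\subsection{The class $E_0^\perp$}

We need two lemmas on Pinsker sets. The first passes from zero measure-theoretic entropy to zero topological entropy at the cost of shrinking the set.

\begin{lemma}\label{lem:shrink}
Let $(X,\mu,f)$ be a measure-preserving system, and let $A\in\Pi_\mu$ with $\mu(A)>0$. There is $B\subseteq A$ with $\mu(B)>0$ such that all the sequences $\theta(x)=(1_B(f^nx))_{n\in\Zp}$, $x\in X$, lie in one zero-entropy subshift.
\end{lemma}

\begin{proof}
Put $B_0=A$, and suppose that $B_{k-1}\in\Pi_\mu$ is given. Since its coding has zero entropy, there are $n_k\ge k$ and a set $\mathcal W_k$ of at most $e^{n_k/k}$ words such that
\[
D_k=\{x:(1_{B_{k-1}}(f^ix))_{0\le i<n_k}\notin\mathcal W_k\}
\]
has measure less than $2^{-k-1}\mu(A)/k$. Put $B_k=B_{k-1}\setminus\bigcup_{0\le i<k}f^{-i}D_k\in\Pi_\mu$, and let $B=\bigcap_kB_k$. Then $\mu(B)\ge\mu(A)/2$.

Fix $k$, and let $x\in B$. As $x\notin D_k$, the initial word of length $n_k$ of $\theta(x)$ is obtained from a word of $\mathcal W_k$ by writing zeros on the set
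\[
R=\bigcup_{j\ge k}\ \bigcup_{s\ge0:\,f^sx\in D_j}(s-j,s].
\]
This is a union of intervals of length at least $k$, so $R\cap[0,n_k)$ has at most $n_k/k+2\le3n_k/k$ components. Counting their endpoints, we find at most $e^{\varepsilon_kn_k}$ possibilities for $R\cap[0,n_k)$, where $\varepsilon_k\to0$.

Any nonzero word of any $\theta(x')$ consists of some zeros followed by an initial word of $\theta(x)$ for some $x\in B$. So the subshift $\overline{\theta(X)}$ has at most $1+n_ke^{(1/k+\varepsilon_k)n_k}$ words of length $n_k$, and its entropy is zero.
\end{proof}

The second lemma is a special case of the classical relative disjointness over the Pinsker factor (see \cite{GTW}). We include the short proof.

\begin{lemma}\label{lem:tail}
Let $(X,\mu,f)$ be a factor of $(\Omega,\lambda,T)$, and regard measurable subsets of $X$ as subsets of $\Omega$. If $U\subseteq X$ and $B\in\Pi_\lambda$ satisfy $\lambda(B)>0=\lambda(B\cap U)$, then some $A\in\Pi_\mu$ satisfies $\mu(A)>0=\mu(A\cap U)$.
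\end{lemma}

\begin{proof}
Let $\alpha=\{U,U^c\}$ and $\mathcal T=\bigcap_n\bigvee_{j\ge n}T^{-j}\alpha\subseteq\Pi_\mu\subseteq\Pi_\lambda$. For every finite partition $\gamma\subseteq\Pi_\lambda$,
\[
H\Big(\alpha\,\Big|\bigvee_{j\ge n}T^{-j}\alpha\Big)\le h(T^n,\alpha)\le h(T^n,\gamma)+H(\alpha\mid\gamma)=H(\alpha\mid\gamma).
\]
Hence $H(\alpha\mid\mathcal T)\le H(\alpha\mid\Pi_\lambda)$. By strict concavity, $\mathbb E(1_U\mid\mathcal T)=\mathbb E(1_U\mid\Pi_\lambda)$. The latter function vanishes on $B$, so we may take $A=\{\mathbb E(1_U\mid\mathcal T)=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:HPY}, $X$ is minimal. Suppose that $\mu$ is ergodic, $U$ is nonempty and open, and $A\in\Pi_\mu$ satisfies $\mu(A)>0=\mu(A\cap U)$. Take $\theta$ from Lemma~\ref{lem:shrink}. Then $Y=\supp\theta_*\mu$ belongs to $E_0$ and meets $[1]$. The support of the image of $\mu$ under $x\mapsto(x,\theta(x))$ is a joining of $X$ and $Y$. It misses the open null set $U\times[1]$, which contradicts (i).

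\smallskip
(ii)$\Rightarrow$(iv). Suppose that a zero-entropy set $A\in\Fpubd$ misses $N(x,U)$. We may assume that $0\notin A$. Then $\Orb(x,1_A)$ misses $U\times[1]$. Since $A\in\Fpubd$, this orbit closure carries an ergodic measure $\lambda$ with $\lambda(X\times[1])>0$. The set $X\times[1]$ lies in $\Pi_\lambda$, so Lemma~\ref{lem:tail} contradicts (ii).

\smallskip
(iv)$\Rightarrow$(i). Let $J$ be a joining of $X$ with $Y\in E_0$, and take $(x,y)\in J$ with $y$ transitive. For nonempty open sets $U\subseteq X$ and $V\subseteq Y$, the set $N(x,U)$ meets $N(y,V)$, by Lemma~\ref{lem:ME} and \eqref{eq:F0}. So $J$ is dense, and $J=X\times Y$.

\smallskip
(ii)$\Rightarrow$(iii). If (iii) fails, then by ergodic decomposition it fails for an ergodic measure $\kappa$. There is a nonempty open set $U$ such that $\mathcal B=\{F:F\cap U=\varnothing\}$ has $\kappa(\mathcal B)>0$. Lift $\kappa$ to an ergodic measure $\lambda$ on the closed invariant set $\{(x,F):x\in F\}$. Then $X\times\mathcal B\in\Pi_\lambda$ and $\lambda(U\times\mathcal B)=0$. Again Lemma~\ref{lem:tail} contradicts (ii).

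\smallskip
(iii)$\Rightarrow$(ii). A minimal subset of $X$ is a fixed point of $2^X$, so it equals $X$. For an ergodic $\mu$, the map $z\mapsto\supp\mu_z$ from the Pinsker factor to $2^X$ is measurable and equivariant. It sends $\nu$ to a zero-entropy measure. Hence $\supp\mu_z=X$ for almost every $z$, which is a restatement of the condition in (ii).

\smallskip
Finally, if $\supp\mu_z=X$ almost everywhere, then every $\int\mu_z^{\otimes r}\,d\nu$ has full support. By Lemma~\ref{lem:tuples}(ii), $X$ has u.p.e.\ of all orders.
\end{proof}

\subsection{The class $M_0^\perp$}

In one direction we follow Blanchard's method~\cite{B93} of lifting entropy pairs to a joining. In the other, Lemma~\ref{lem:names} produces the zero-entropy system.

\begin{proof}[Proof of Theorem~\ref{thm:M}]
$(\Longrightarrow)$. By Lemma~\ref{lem:HPY}, $X$ is minimal. Suppose that $\I$ is saturated and $X\notin\I$. For open $U\subseteq X$, put $\widehat U=\{F\in\I:F\subseteq U\}$. These sets are open in $\I$, and their collection is closed under finite intersections and preimages.

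Every finite cover of $\I$ by such sets has zero entropy. Indeed, the union of an entropy tuple lies in some $F\in\I$, and a member $\widehat U$ of the cover which contains $F$ contains the whole tuple. So Lemma~\ref{lem:tuples}(i) applies.

Each member of $\I$ lies in a non-dense open subset of $X$. By compactness, $\I=\widehat U_1\cup\dots\cup\widehat U_r$ with no $U_i$ dense. Fix $x\in F\in\I$. Lemma~\ref{lem:names}, applied in $\I$ to the point $F$, gives a zero-entropy sequence $a$ with $f^nx\in U_{a_n}$ for all $n$. Let $J$ be a minimal subset of $\Orb(x,a)$, and let $Y$ be its second projection. Then $Y\in M_0$, and $J$ is a joining of $X$ and $Y$. Every $(x',a')\in J$ satisfies $x'\in\overline{U_{a'_0}}$, so $J\ne X\times Y$. This is a contradiction.

\smallskip
$(\Longleftarrow)$. If $M\subseteq X$ is a minimal set, then $\{M\}$ is a saturated subsystem of $2^X$. So $X$ is minimal. Let $J$ be a joining of $X$ with $Y\in M_0$. Its restriction to any minimal subset of $Y$ is again a joining, and these subsets have dense union. We may therefore assume that $Y$ is minimal.

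The set $\widehat J=\{(F,y)\in2^X\times Y:F\subseteq J_y\}$ is closed and invariant. Let $\I$ be its projection to $2^X$. We show that $\I$ is saturated. Let $F_1,\dots,F_r\in\I$ be distinct, and suppose that their union lies in no $J_y$. Then the open sets $V_i=\{y:(F_i,y)\notin\widehat J\}$ cover $Y$. Choose an open cover $\{V_i'\}$ with $\overline{V_i'}\subseteq V_i$. By compactness, the $F_i$ have pairwise disjoint closed neighborhoods $\mathcal N_i$ in $\I$ with $(\mathcal N_i\times V_i')\cap\widehat J=\varnothing$. On $\widehat J$, the pullback of $\{V_i'\}$ refines the pullback of $\{\I\setminus\mathcal N_i\}$. So the latter cover has zero entropy, and $(F_1,\dots,F_r)$ is not an entropy tuple.

By hypothesis $X\in\I$, that is, $X\times\{y\}\subseteq J$ for some $y$. Since $f$ is onto and $Y$ is minimal, $J=X\times Y$.
\end{proof}

\begin{remark}
For minimal $X$ it suffices to test a single subsystem. Consider the saturated subsystems which contain all nonempty closed subsets of their members. Each contains all singletons, and their intersection $\mathcal K(X)$ is again of this kind. The proof above shows that $X\in M_0^\perp$ if and only if $X\in\mathcal K(X)$. This parallels the description of c.p.e.\ by Blanchard and Lacroix~\cite{BL} through the closed invariant equivalence relation generated by the entropy pairs.
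\end{remark}

\section{Proofs of Theorems~\ref{thm:models} and \ref{thm:cpe}}

All systems constructed in this section are invertible, and subshifts are two-sided.

\subsection{Strictly ergodic models}

We shall rewrite the coding of a strictly ergodic system on long sparse intervals, inserting all the words admitted so far. Related insertion schemes appear in \cite{GW} and \cite[Section~4]{Wu}. Whether the model belongs to $E_0^\perp$ will depend on how these intervals lie relative to the Pinsker factor.

A mixing shift of finite type (SFT) has a \emph{gluing constant} $q$: it is defined by forbidden words of length $q+1$, and any two of its words can be joined by a word of length exactly $q$.

\begin{lemma}\label{lem:SFT}
Let $X'$ be a strictly ergodic subshift of a mixing SFT $\Gamma$, and let $\mathcal N$ be a neighborhood of its invariant measure. There is a mixing SFT $\Gamma'$ with $X'\subseteq\Gamma'\subseteq\Gamma$ all of whose invariant measures lie in $\mathcal N$.
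\end{lemma}

\begin{proof}
Let $q$ be a gluing constant of $\Gamma$, and let $n>q$. Consider the SFT of those points of $\Gamma$ all of whose words of length $n$ have the form $ucu'$. Here $|c|\le q$, and $u,u'$ are possibly empty words of $X'$. By unique ergodicity of $X'$, all its invariant measures lie in $\mathcal N$ when $n$ is large.

In the graph of this SFT on words of length $n$, the words of $X'$ lie in one irreducible component. Let $\Gamma'$ be the SFT given by this component. For any word $b$ of $X'$ of length $L\ge n$, choose $c$ of length $q$ such that $bcb$ is a word of $\Gamma$. The periodic point $(bc)^\infty$ gives a cycle of length $L+q$ in the component. Since $L\ge n$ is arbitrary, $\Gamma'$ is mixing.
\end{proof}

Let $\mathbf X$ be as in Theorem~\ref{thm:models}, with positive entropy. By the Jewett--Krieger theorem, we may identify it with a strictly ergodic Cantor system $(\Omega,\mu,T)$. Let $\pi:\Omega\to Z$ be the Pinsker factor map and $\mu=\int\mu_z\,d\nu$. By Rokhlin's skew product theorem the measures $\mu_z$ are non-atomic, since a finite extension of $Z$ would have zero entropy.

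We treat two cases together. In \emph{Case}~A we assume nothing more. In \emph{Case}~B the Pinsker factor is infinite, and we take $\pi$ to be a topological factor map between strictly ergodic Cantor systems. This is possible by Weiss's relative version of the Jewett--Krieger theorem (\cite{We}; see \cite{BCL} for a full proof).

A set $B$ is an \emph{$N$-marker} if $B\cap T^iB=\varnothing$ for $0<i\le N$. Such a set has measure less than $1/N$.

\begin{lemma}\label{lem:markers}
Let $r,N\in\N$ and $0<\varepsilon<1$. There are pairwise disjoint clopen sets $B_1,\dots,B_r$, contained in an $N$-marker $B$, such that $G=\{z:\min_i\mu_z(B_i)>0\}$ satisfies:
\begin{itemize}
\item in Case~A, $\nu(G)>1-\varepsilon$;
\item in Case~B, $\nu(G)>0$, and moreover $B\in\Pi_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case}~A. Partition $\Omega$ into clopen $N$-markers $C_1,\dots,C_s$. Partition $Z$ into measurable sets $Z_1,\dots,Z_s$ with $\mu_z(C_j)\ge1/s$ on $Z_j$. Put $\delta=1/(s(2N+2))$. Choose successively measurable sets
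\[
B^j\subseteq(C_j\cap\pi^{-1}Z_j)\setminus\bigcup_{|i|\le N}T^i(B^1\cup\dots\cup B^{j-1})
\]
with $\mu_z(B^j)=\delta$ for almost all $z\in Z_j$. This is possible because $\mu_z$ is non-atomic and the excluded set has $\mu_z$-measure at most $(2N+1)\delta=1/s-\delta$.

The union of the $B^j$ is an $N$-marker of conditional measure $\delta$ almost everywhere. Split it into $r$ sets of conditional measure $\delta/r$, and approximate these from inside by compact sets. If the approximation is close enough, all $r$ compact sets have positive $\mu_z$-measure for a set of $z$ of measure greater than $1-\varepsilon$. Sufficiently small clopen neighborhoods of them are pairwise disjoint, and their union is still an $N$-marker.

\emph{Case}~B. Let $Z'$ be a nonempty clopen $N$-marker in $Z$, and put $B=\pi^{-1}Z'$. The nonzero measure $\int_{Z'}\mu_z^{\otimes r}\,d\nu$ gives no mass to tuples with a repeated coordinate. So its support contains a tuple of distinct points of $B$. Take pairwise disjoint clopen neighborhoods of these points in $B$.
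\end{proof}

\begin{proposition}\label{prop:model}
In Case~A, $\mathbf X$ has a strictly ergodic Cantor model in $E_0^\perp$. In Case~B, it has a strictly ergodic Cantor model with u.p.e.\ of all orders which is not in $E_0^\perp$.
\end{proposition}

\begin{proof}
List the clopen subsets of $\Omega$ as $E_1,E_2,\dots$, each occurring infinitely often, with $0<\mu(E_1)<1$. In Case~B take $E_1\in\Pi_\mu$. Put $e_k(\omega)=(1_{E_k}(T^n\omega))_{n\in\Z}$. We regard points of $(\{0,1\}^k)^{\Z}$ as arrays with $k$ rows. We construct continuous equivariant maps $\phi_k:\Omega\to(\{0,1\}^k)^{\Z}$ and mixing SFTs $\Gamma_k$, starting from $\phi_1=e_1$ and a one-point system $\Gamma_0$. The small numbers $\varepsilon_k>0$ used below are specified in \eqref{eq:budget}.

Suppose that $\phi_k(\Omega)\subseteq\Gamma_{k-1}\times\{0,1\}^{\Z}$. The subshift $\phi_k(\Omega)$ is strictly ergodic. By Lemma~\ref{lem:SFT} there is a mixing SFT $\Gamma_k$ with
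\[
\phi_k(\Omega)\subseteq\Gamma_k\subseteq\Gamma_{k-1}\times\{0,1\}^{\Z},
\]
such that any two invariant measures of $\Gamma_k$ differ by less than $1/k$ on every cylinder determined by the coordinates in $[-k,k]$. Let $q$ be a gluing constant of $\Gamma_k$, and let $\mathcal W_k$ be its set of words of length $2k+1$.

Take $N\ge2k+3q$ with $(2k+2q+1)/N<\varepsilon_k$. Lemma~\ref{lem:markers} gives pairwise disjoint clopen sets $B_w$, $w\in\mathcal W_k$, inside an $N$-marker $B$. For a small enough $\delta_k>0$, the set
\[
G_k=\{z:\mu_z(B_w)>\delta_k\text{ for all }w\in\mathcal W_k\}
\]
has positive measure, and in Case~A its measure exceeds $1-2^{-k}$.

Define $\psi_k(\omega)$ by changing $\phi_k(\omega)$ as follows. Whenever $T^t\omega\in B_w$, write on the interval $[t-k-q,t+k+q]$ a word $cwc'$ with $|c|=|c'|=q$. We choose $c$ and $c'$ by a fixed rule from $w$ and the words $u,u'$ of length $q$ adjacent to this interval, so that $ucwc'u'$ is a word of $\Gamma_k$. Distinct rewritten intervals are separated by at least $q$ symbols. Hence $\psi_k$ is a continuous equivariant map into $\Gamma_k$. Put $\phi_{k+1}=(\psi_k,e_{k+1})$.

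The maps $\psi_k$ and $\phi_k$ agree at coordinate $0$ outside the set $Q_k=\bigcup_{|i|\le k+q}T^iB$, and $\mu(Q_k)<\varepsilon_k$. We choose the $\varepsilon_j$ so that
\begin{equation}\label{eq:budget}
\sum_{j\ge1}\varepsilon_j<\min\{\mu(E_1),1-\mu(E_1)\},\qquad
(2k+1)\sum_{j>k}\varepsilon_j<2^{-k}\delta_k\nu(G_k)\quad(k\in\N).
\end{equation}
This requires only finitely many upper bounds on each $\varepsilon_j$, all known before stage $j$.

\smallskip
\emph{The model.} By the Borel--Cantelli lemma, for almost every $\omega$ each entry of the arrays $\phi_k(\omega)$ is eventually constant. The limit $\phi(\omega)\in(\{0,1\}^{\N})^{\Z}$ has its first $k$ rows in $\Gamma_k$ for every $k$. By the choice of the $\Gamma_k$, the system of all arrays with this property is uniquely ergodic. So $X=\supp\phi_*\mu$ is a strictly ergodic zero-dimensional system.

The entry of $\phi$ in row $k$ and column $0$ differs from $1_{E_k}$ on a set of measure at most $\sum_{j\ge k}\varepsilon_j$. As every clopen set occurs infinitely often in our list, $\phi$ generates the whole $\sigma$-algebra. Thus $X$ is a Cantor model of $\mathbf X$, and its conditional measures over the Pinsker factor are the $\phi_*\mu_z$.

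\smallskip
\emph{The conditional measures.} Put $H_k=\bigcup_{j>k}\bigcup_{|i|\le k}T^iQ_j$. For $\omega\in B_w\setminus H_k$, the first $k$ rows of $\phi(\omega)$ read $w$ on $[-k,k]$. By \eqref{eq:budget} and Markov's inequality, $\mu_z(H_k)<\delta_k$ outside a set of measure $2^{-k}\nu(G_k)$. Hence, for a set of $z$ of measure at least $(1-2^{-k})\nu(G_k)$, the measure $\phi_*\mu_z$ charges the cylinders of all the words $w\in\mathcal W_k$. Each nonempty open subset of $X$ contains the trace on $X$ of one of these cylinders when $k$ is large.

In Case~A it follows that $\phi_*\mu_z$ has full support for almost every $z$. By Theorem~\ref{thm:E}, $X\in E_0^\perp$.

In Case~B it follows that $\int(\phi_*\mu_z)^{\otimes r}\,d\nu$ has full support for each $r$. By Lemma~\ref{lem:tuples}(ii), $X$ has u.p.e.\ of all orders. Let $U\subseteq X$ be the clopen set where the entry in row $1$ and column $0$ equals $1$. Outside $Q=\bigcup_kQ_k$, the set $\phi^{-1}U$ coincides with $E_1$. By \eqref{eq:budget}, $U$ is nonempty and $A=\Omega\setminus(E_1\cup Q)$ has positive measure. But $A\in\Pi_\mu$ and $A\cap\phi^{-1}U=\varnothing$. By Theorem~\ref{thm:E}, $X\notin E_0^\perp$.
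\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Existence follows from Proposition~\ref{prop:model}, Lemma~\ref{lem:HPY} and the last assertion of Theorem~\ref{thm:E}.

Conversely, let $(X,f)\in M_0^\perp$ be a strictly ergodic model, with measure $\mu$. If $\mu$ had zero entropy, $X$ would belong to $M_0$ and be disjoint from itself, which is impossible. Suppose next that the Pinsker factor is a finite cycle, of length $r$. Since $f$ is minimal and weakly mixing, $f^r$ is minimal. The restriction of $\mu$ to an atom of $\Pi_\mu$ is $f^r$-invariant, and so has full support. By Theorem~\ref{thm:E}, $X\in E_0^\perp$.
\end{proof}

\begin{remark}
Case~B applies, for example, to the product of a Bernoulli shift and an irrational rotation. The first rows of the resulting model form a strictly ergodic binary subshift with u.p.e.\ of all orders. It is not in $E_0^\perp$, because the joining constructed from $U$ in the proof of Theorem~\ref{thm:E} projects to a joining which misses $[1]\times[1]$.
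\end{remark}

\subsection{A minimal c.p.e.\ subshift outside $M_0^\perp$}

A \emph{swap} exchanges two adjacent distinct letters of a binary word or sequence. We first construct a zero-entropy subshift in which swaps can carry one extra letter from $-\infty$ to $+\infty$.

\begin{proposition}\label{prop:swap}
There is a strictly ergodic zero-entropy subshift $Y\subseteq\{0,1\}^{\Z}$, containing both letters, with the following property. If a factor map on $Y$ takes equal values at any two points which differ by a swap, then it is constant.
\end{proposition}

\begin{proof}
We construct words $K_k$ and chains
\[
1K_k=D_{k,0},\ D_{k,1},\ \dots,\ D_{k,m_k}=K_k1,
\]
in which consecutive words differ by a swap. The word $K_k$ and the words $D_{k,i}$ are the \emph{words of level $k$}. Start with $K_1=0$ and the chain $10,01$.

Given level $k$, drop the index $k$ and put
\[
K_{k+1}=K\cdot K\cdot(KD_0K)\cdot(KD_1K)\cdots(KD_mK)\cdot K\cdot K.
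\]
To pass from $1K_{k+1}$ to $K_{k+1}1$, we move the extra letter across the displayed factors one at a time. It crosses a factor $K$ along the chain $D_0,\dots,D_m$. It crosses a factor $KD_iK$ as follows, where each arrow advances one word along that chain:
\[
1KD_iK=D_0D_iK\to D_mD_iK\to D_mD_mK=KD_0D_0\to KD_iD_0\to KD_iD_m=KD_iK1.
\]
The middle equality holds because both sides are $K1K1K$. This crossing takes $3m$ swaps. Hence
\[
m_{k+1}=3m_k^2+7m_k\le10m_k^2,\qquad |K_{k+1}|\ge(3m_k+7)|K_k|\ge10|K_k|.
\]
Each $D_{k+1,j}$ arises from $K_{k+1}$ by replacing one factor with at most three words of level $k$. So every word of level $k+1$ is a concatenation of words of level $k$, and contains $K_kK_k$.

Let $y=y_-.y_+$, where the left half $y_-$ ends with every $K_k$ and the right half $y_+$ begins with every $K_k$. Let $Y$ be the closure of its two-sided orbit. Every word of $y$ occurs in some $K_kK_k$, and hence in all words of level $k+1$. So $Y$ is minimal.

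A word of $Y$ of length $|K_k|$ lies in a concatenation of two words of level $k$. Thus there are at most $(|K_k|+1)(m_k+2)^2$ such words. Since $\log m_k=O(2^k)$ and $|K_k|\ge10^{k-1}$, the entropy of $Y$ is zero. Every word of level $k+1$ is obtained from $K_{k+1}$ by replacing a subword of length $O(|K_k|)=o(|K_{k+1}|)$. The frequencies of a fixed word in the words of level $k+1$ are therefore asymptotically equal, and $Y$ is uniquely ergodic.

The chain of level $k+1$ begins by crossing a copy of $K_k$. So $D_{k+1,i}$ begins with $D_{k,i}$ for $i\le m_k$, and the words $D_{k,i}$ converge as $k\to\infty$ to a right-infinite sequence $u_i$. The points $y_-.u_i$ lie in $Y$, because $K_kD_{k,i}$ occurs in $K_{k+1}$. Consecutive ones differ by a swap, the first is $y_-.1y_+$, and $y_-.u_{m_k}\to y$.

Symmetrically, the words $D_{k,m_k-i}$, aligned at their right ends, converge to a left-infinite sequence $v_i$. The points $v_i.y_+$ lie in $Y$, and consecutive ones differ by a swap. The first is $y_-1.y_+$, and $v_{m_k}.y_+\to y$.

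A factor map $\psi$ as in the statement therefore satisfies $\psi(y_-.1y_+)=\psi(y)=\psi(y_-1.y_+)$. Since $y_-1.y_+=\sigma(y_-.1y_+)$, the point $\psi(y)$ is fixed. By minimality, $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpe}]
Let $Y$ be given by Proposition~\ref{prop:swap}. Let $W$ be a nontrivial binary subshift factor of a strictly ergodic Cantor model of a Bernoulli shift. Then $W$ is strictly ergodic and its measure is a $K$-measure, so $W\in E_0^\perp$ by Theorem~\ref{thm:E}. It is not the orbit of period two. After exchanging the letters if necessary, we may assume that $00$ occurs in $W$.

A $K$-system is measure-theoretically disjoint from every zero-entropy system. So $Y\times W$ is strictly ergodic, and the same holds for its factor
\[
X=\{yw:y\in Y,\ w\in W\},\qquad (yw)_n=y_nw_n.
\]
The set $\{(yw,y):y\in Y,\ w\in W\}$ is a joining of $X$ and $Y$. It misses $[1]\times[0]$, although $X$ meets $[1]$ and $Y$ meets $[0]$. Hence $X$ and $Y$ are not disjoint.

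Let $\rho$ be a factor map from $X$ onto a zero-entropy system, and put $\psi(y,w)=\rho(yw)$. The system $Y'=\{(y,\psi(y,w)):y\in Y,\ w\in W\}$ is minimal and has zero entropy. The set $\{(w,y,\psi(y,w)):y\in Y,\ w\in W\}$ is a joining of $W$ and $Y'$, so it equals $W\times Y'$. This means that $\psi(y,w)=\psi(y)$ does not depend on $w$.

If $y,y'\in Y$ differ by a swap, choose $w\in W$ which vanishes at the two swapped coordinates. Then $yw=y'w$, and so $\psi(y)=\psi(y')$. By Proposition~\ref{prop:swap}, $\psi$ is constant, and hence so is $\rho$. Thus $X$ has c.p.e.
\end{proof}

\end{document}
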